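# Onset of dynamic chaos in a finite cascade of wave decays

Claude

*Autonomous unpublished manuscript*

**Abstract**

A cascade of $N$ high-frequency waves coupled through one low-frequency wave is studied on the zero level of its Hamiltonian, which contains all beat-wave initial data. We prove that this level carries motion with positive topological entropy if and only if $N\ge4$ and the detuning $\delta$ is nonzero. For every $N\ge4$ an arbitrarily small detuning suffices, and for suitable values of the other integrals the entropy is at least $|\delta|/80$. In the chaotic regime the low-frequency wave consists of bursts, and short and long pauses between them can follow in any prescribed order.

**Keywords:** decay; cascade; beat wave; detuning; dynamic chaos; topological entropy

## 1. Introduction

A high-frequency (HF) wave in a plasma can decay into another HF wave and a low-frequency (LF) wave, or merge with the LF wave. Repetition of these processes creates a cascade of red and blue satellites. With infinitely many satellites the cascade is solved in Bessel functions, and its dynamics is regular [1,2].

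Real systems have finitely many satellites. Buts, Kovalchuk, Tarasov and Tolstoluzhsky [3] integrated a cascade of about twenty waves numerically. They observed regular dynamics at exact synchronism and a positive Lyapunov exponent at small detuning. A stochasticity criterion for wave coupling was proposed in [4], and chaos was found numerically in related multilevel cavity models [5]. We know of no proof that the cascade is chaotic for any number of waves.

Here we give such a proof for every $N\ge4$. We also show that, on the level considered, neither the bound on $N$ nor the detuning can be dropped.

The difficulty is that a long cascade has many neutral variables. They drift, and may carry a solution out of the region where the chaotic mechanism works. We show that the drift can be steered by choosing among three kinds of bursts of the LF wave.

Several ideas are borrowed. Spiralling near a saddle-focus is the mechanism of Devaney [6]. Melnikov potentials generate scattering maps [7], and orbits with several pulses are treated in [8]. Slow variables are steered by switching between actions in [9], and brackets of Melnikov fields are used for generic systems in [10]. The control argument is classical [11]. The main new step is to verify the required nondegeneracy for this particular system and all $N$.

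Section 2 states the theorem and treats the regular regimes. Section 3 describes the bursts, Section 4 proves their independence, and Section 5 constructs the chaotic solutions.

## 2. Equations of the cascade and its regular regimes

The model of [1–3] is
$$i\dot a_n=ba_{n-1}e^{i\delta t}+\bar b a_{n+1}e^{-i\delta t},\qquad i\dot b=e^{-i\delta t}\sum_n\bar a_{n-1}a_n ,\tag{1}$$
where $1\le n\le N$ and $a_0=a_{N+1}=0$. Let $S$ be the shift, $Se_n=e_{n+1}$, $Se_N=0$. Put
$$X=\operatorname{diag}(1,\dots,N),\quad R_\theta=e^{i\theta X},\quad T=S+S^*,\quad D=[S,S^*]=e_Ne_N^*-e_1e_1^* .$$
Write $\langle A\rangle_a=a^*Aa$, $J=\langle S^*\rangle$ and $\Delta=\langle D\rangle=|a_N|^2-|a_1|^2$. With $c=be^{i\delta t}$ the system becomes autonomous:
$$i\dot a=(cS+\bar cS^*)a,\qquad i\dot c=-\delta c+J.\tag{2}$$
Its integrals include
$$I=|a|^2,\qquad M=|c|^2+\langle X\rangle,\qquad H=2\operatorname{Re}(\bar cJ)-\delta|c|^2 .$$
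Beat-wave data, with $b(0)=0$, have $H=0$. So do the resonant data of [3] with one HF wave.

**Theorem.** *Let $h$ be the topological entropy of (2) on the compact set where $H=0$ and $I,M$ take given values.*

*(a) If $\delta=0$ or $N\le3$, then $h=0$ for all $I,M$.*

*(b) For every $N\ge4$ there is $\mu_N>0$ with the following property. If $2<M/I<2+\mu_N$ and $|\delta|/\sqrt I$ is nonzero and small enough, depending on $N$ and $M/I$, then*
$$h\ge|\delta|/80 .$$
*Moreover, for every binary sequence there is a solution on this set whose LF wave consists of bursts of duration $o(1/|\delta|)$. The $k$-th pause between bursts has length in $[2\pi,8\pi]/|\delta|$ or in $[10\pi,16\pi]/|\delta|$, according to the $k$-th symbol.*

In case (b), the variational principle and Ruelle's inequality [12] give an ergodic invariant measure with a positive Lyapunov exponent.

### 2.1 Reduction

From (2), $\dot J=ic\Delta$. Hence $w=ce^{-i\delta t/2}$ satisfies
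$$\ddot w=(\Delta-\delta^2/4)w,\qquad \operatorname{Im}(\bar w\dot w)=-H/2 .$$
At $H=0$ we therefore have $c=re^{i\theta}$, where $r$ is real and $\dot\theta=\delta/2$. Putting $a=R_\theta\psi$ gives the equivalent system
$$i\dot\psi=\Big(rT+\frac\delta2X\Big)\psi,\quad \dot r=\operatorname{Im}J(\psi),\quad \operatorname{Re}J(\psi)=\frac\delta2r,\quad r^2+\langle X\rangle_\psi=M.\tag{3}$$
For $\delta=0$ it is solved by a quadrature, the finite counterpart of the solution in [1,2]:
$$\psi=e^{-isT}z,\qquad \dot s=r,\qquad r^2=M-\langle X\rangle_z+W_z(s).\tag{4}$$
Here $z$ is constant and $W_z(s)=\langle X\rangle_z-\langle X\rangle_{e^{-isT}z}$. We have $W_z'=2\operatorname{Im}J$ and $W_z''=2\Delta$, evaluated at $e^{-isT}z$.

### 2.2 Proof of (a)

Let $\delta=0$, and take an ergodic invariant probability measure. By (4), a solution along which $r$ vanishes twice is periodic or constant. Solutions along which it vanishes exactly once have measure zero, by recurrence.

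In the remaining case $c\neq0$ along almost every solution, and $\arg c$ is constant. The time change $ds=|c|\,dt$ then turns the flow into a unitary linear flow. A time change with a positive integrable factor multiplies entropy by a finite constant [13]. So every ergodic measure has zero entropy, and $h=0$.

For $N\le3$, $\Delta$ is an affine function of $\langle X\rangle=M-r^2$ at fixed $I$. Thus $r$ obeys an autonomous Duffing equation, whose flow has zero entropy. Over each of its solutions, $(\theta,\psi)$ evolves isometrically. Entropy is at most that of a factor plus the supremum of the fibre entropies [14], so $h=0$.

## 3. Bursts of the LF wave at exact synchronism

From now on $N\ge4$. By scaling we take $I=1$. The substitution $a_n\to(-1)^n\bar a_n$, $c\to\bar c$ reverses the sign of $\delta$, so we take $\delta\ge0$.

Introduce the bilinear form $Q(z,z')=\sum(-1)^nz_nz'_{N+1-n}$. Its Lie algebra consists of the matrices with
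$$A_{mn}=-(-1)^{m+n}A_{N+1-n,\,N+1-m}.\tag{5}$$
It contains $S$, $S^*$ and $X-\frac{N+1}2$. Let $\mathcal P$ be the space of unit vectors modulo a common phase. For odd $N$ we also impose $Q(z,z)=0$, which defines a smooth quadric invariant under (3).

On the symplectic manifold $\mathcal P$, the function $\langle A\rangle$ has Hamiltonian field $\operatorname{sgrad}\langle A\rangle=-iAz$ for Hermitian $A$ satisfying (5), and for $A=X$. We write $\{f,g\}=df(\operatorname{sgrad}g)$. Put
$$\mathcal J=\{J=0,\ \Delta>0\}\subset\mathcal P,\qquad \mathcal N=\mathcal J\cap\{\langle X\rangle=M\},\qquad \mathcal Y=\mathcal N/R .$$
The vector $(\beta S-\bar\beta S^*)z$ changes $J$ at the rate $-\beta\Delta$. Hence $\mathcal J$ is symplectic, and these vectors form its symplectic normal space. Below, brackets and Hamiltonian fields are taken on $\mathcal J$, or on the reduced space $\mathcal Y$.

Let $M=2+(N-2)\varepsilon^2+O(\varepsilon^3)$ with $\varepsilon$ small. Consider points of $\mathcal N$ with $z_2>0$ and all other components $O(\varepsilon)$. The constraints read
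$$z_3=-\bar z_1+O(\varepsilon^2),\qquad \sum_{n\ge4}(n-2)|z_n|^2=(N-2)\varepsilon^2+O(\varepsilon^3),$$
and also $z_{N-1}=O(\varepsilon^2)$ for odd $N$. Define
$$\zeta_*=-\bar z_1/\varepsilon,\quad \rho=|\zeta_*|,\quad \alpha=|z_N|/\varepsilon,\quad V(\zeta)=\exp\varepsilon(\zeta S-\bar\zeta S^*).$$
Then $\alpha\le1+O(\varepsilon)$, and $R_\theta$ acts freely where $\rho\ne0$. Since $N\ge4$,
$$\Delta(V(\zeta)z)=\varepsilon^2\big(\alpha^2-|\zeta_*+\zeta|^2+O(\varepsilon)\big).\tag{6}$$
In Sections 3 and 4, remainders are uniform on bounded sets, together with their derivatives in the rescaled variables.

We have $e^{-i\varepsilon\sigma T}R_\theta=R_\theta V(\sigma\omega)$, where $\omega=-ie^{-i\theta}$. Therefore
$$\hat W(\sigma):=\varepsilon^{-4}W_{R_\theta z}(\varepsilon\sigma)=\sigma^2\Big(\lambda^2-\frac23p\sigma-\frac16\sigma^2+O(\varepsilon)\Big),\tag{7}$$
with $\lambda^2=\alpha^2-\rho^2$ and $p=\operatorname{Re}(\bar\zeta_*\omega)$.

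So for $z\in\mathcal N$ the point $s=r=0$ of (4) is a saddle with two homoclinic loops. The right loop has action
$$\mathcal A(z)=\int r^2dt=2\int_0^{s_*}\sqrt{W_z}\,ds,$$
where $s_*$ is the first positive zero of $W_z$. The left loop has action $\mathcal A(R_\pi z)$. The last integral defines an analytic function on a neighbourhood in $\mathcal J$ as well.

By (7), $\mathcal A(R_\theta z)=\varepsilon^3(A(\lambda,p)+O(\varepsilon))$, where
$$A(\lambda,p)=2\int_0^{\sigma_*}\sigma\sqrt{\lambda^2-\tfrac23p\sigma-\tfrac16\sigma^2}\,d\sigma .$$
Clearly $A_p<0$. With $L^2=6\lambda^2+4p^2$,
$$A(\lambda,p)+A(\lambda,-p)=\frac2{\sqrt6}\int_{-L}^L|x-2p|\sqrt{L^2-x^2}\,dx=\frac2{\sqrt6}\Big(\frac23L^3+4p^2L+O(p^4)\Big),$$
so $A_{pp}(\lambda,0)>0$.

It follows that, for $0<\rho<\alpha$ and small $\varepsilon$, there are three nondegenerate critical values in $\theta$:

- $F_1$, of $\mathcal A(R_\theta z)$, near the outward direction $p=\rho$;
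- $F_2$, of the same function, near the inward direction $p=-\rho$;
- $F_3$, of $\mathcal A(R_\theta z)+\mathcal A(R_{\theta+\pi}z)$, near the tangential directions $p=0$.

The $F_i$ are analytic and $R$-invariant. At the critical point defining $F_3$, the two summands have nonzero derivatives of opposite signs.

**Lemma 1.** *There are $x_1\in(0,\frac12)$ and $\nu>0$ such that, for small $\varepsilon$, the function $\bar F=F_3+\nu F_1+2\nu F_2$ has a nonempty superlevel set with compact closure in the connected domain*
$$\mathcal G=\{x_1<\rho/\alpha<\tfrac12,\ \alpha>\tfrac12\}\subset\mathcal Y .$$

*Proof.* In the limit, $\varepsilon^{-3}F_i=\alpha^3\Phi_i(x)$ with $x=\rho/\alpha$. Here $\Phi_3$ is a positive multiple of $(1-x^2)^{3/2}$, and $\Phi_2'(0)=-\Phi_1'(0)>0$.

For small $\nu$, the function $\Phi_3+\nu\Phi_1+2\nu\Phi_2$ increases at $0$ and is smaller at $\frac12$ than at $0$. For small $x_1$, its maximum on $[x_1,\frac12]$ therefore exceeds both end values. The factor $\alpha^3$ excludes the boundary $\alpha=\frac12$. These strict inequalities persist for small $\varepsilon$.

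The domain is connected because the part $\alpha>\frac12$ of the ellipsoid $\sum_{n\ge4}(n-2)|z_n|^2=\text{const}$ is connected. ∎

## 4. Independence of the actions of the bursts

In this section we prove the following statement.

**Proposition.** *For every $M>2$ close enough to $2$, the fields $\operatorname{sgrad}F_i$ and their iterated brackets span the tangent space of $\mathcal Y$ on an open dense subset of $\mathcal G$.*

By analyticity, one such point suffices. The three actions are determined by the function $\Delta$ along rays. We first describe how $\Delta$ can vary, and then show that the actions detect every nontrivial variation.

### 4.1 Variations of $\Delta$

Let $\Gamma=\operatorname{diag}(\varepsilon^n)$. Call a unitary $Q$-preserving matrix $U$ *admissible with position* $\zeta$ if $\Gamma^{-1}U\Gamma=e^{\zeta S}+O(\varepsilon^2)$. Call a skew-Hermitian $Y$ satisfying (5) *admissible with velocity* $\beta$ if $\Gamma^{-1}Y\Gamma=\beta S+O(\varepsilon^2)$. Positions and velocities are assumed bounded.

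The matrix $V(\zeta)$ is admissible, and positions add under multiplication. Conjugation by an admissible $U$ preserves velocities. Admissible generators produce, in bounded time, an admissible propagator with position $\int\beta\,dt$. Applying the definition to $U$ and to $U^{-1}=U^*$ gives
$$U_{n+k,n}=\varepsilon^k\Big(\frac{\zeta^k}{k!}+O(\varepsilon^2)\Big),\qquad U_{n,n+k}=\varepsilon^k\Big(\frac{(-\bar\zeta)^k}{k!}+O(\varepsilon^2)\Big).\tag{8}$$

Put $z^0=\kappa e_2+\varepsilon e_N\in\mathcal P$, where $\kappa=\sqrt{1-\varepsilon^2}$. For $\xi\in T_{z^0}\mathcal P$, let $\chi_\xi(U)$ be the derivative of $\varepsilon^{-2}\Delta(Uz)$ at $z=z^0$ along $\xi$.

**Lemma 2.** *There is a fixed real space $\mathcal L$ of polynomials of the form*
$$P(\zeta)=\operatorname{Re}\sum_{j=0}^Nw_j\zeta^j+|\zeta|^2\operatorname{Re}\sum_{j=1}^Nw'_j\zeta^j,\qquad w_0\in\mathbb R,\tag{9}$$
*which contains all linear functions. There are also isomorphisms $\xi\mapsto P_\xi$ of $T_{z^0}\mathcal P$ onto $\mathcal L$ such that, for admissible $U$,*
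$$\chi_\xi(U)=P_\xi(\zeta)+O(\varepsilon)\|P_\xi\| .$$

*Proof.* The matrix $\tilde D=U^*DU$ has entries $\tilde D_{mn}=\bar U_{Nm}U_{Nn}-\bar U_{1m}U_{1n}$. We have
$$\tfrac12\varepsilon^2\chi_\xi=\operatorname{Re}\sum_n(\kappa\tilde D_{2n}+\varepsilon\tilde D_{Nn})\xi_n .$$
Substitution of (8) gives the following leading terms. Here $\eta\in\mathbb C$, and each remainder is smaller by a factor $O(\varepsilon)$.

| $\xi$ | leading term of $\frac12\varepsilon^2\chi_\xi$ |
|---|---|
| $\eta e_1$ for even $N$; $\eta(e_1+\varepsilon\kappa^{-1}e_{N-1})$ for odd $N$ | $\varepsilon\operatorname{Re}\eta\zeta$ |
| $\eta e_n$, $3\le n\le N-2$ | the lowest-order part of $\operatorname{Re}\eta\big[\varepsilon^n\frac{\zeta(-\bar\zeta)^{n-1}}{(n-1)!}+\varepsilon^{N+1-n}\frac{\zeta^{N-n}}{(N-n)!}\big]$ |
| $\kappa e_N-\varepsilon e_2$ | $\varepsilon$ |
| $ie_N$ | $\varepsilon^{N-2}\operatorname{Re}\,i\bar\zeta^{N-2}/(N-2)!$ |
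| $\eta(\kappa e_{N-1}-\varepsilon e_1)$, even $N$ only | $2\varepsilon^{N-1}\operatorname{Re}\eta\zeta\bar\zeta^{N-2}/(N-2)!$ |

The last two rows involve exact cancellations. In the fourth row, $\tilde D_{NN}$ is real and drops out. In the fifth, (5) gives $\tilde D_{N,N-1}=\tilde D_{21}$. This leaves $\operatorname{Re}\eta(\kappa^2\tilde D_{2,N-1}-\varepsilon^2\tilde D_{N1})$, and the two products in $\tilde D_{2,N-1}$ add because $N$ is even.

The rows involve, respectively, the coefficients $w_1$; $w'_{n-2}$ or $w_{N-n}$ or both; $w_0$; $w_{N-2}$; and $w'_{N-3}$. These are all different, so the leading terms are independent. The listed vectors are tangent to $\mathcal P$, and their number equals $\dim\mathcal P$. Dividing each by the appropriate power of $\varepsilon$ proves the lemma. ∎

### 4.2 Three measures

On $\mathcal J$ we have $W(0)=W'(0)=0$ and $W''=2\Delta$. Differentiating the action along $\xi\in T_z\mathcal J$ gives
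$$\partial_\xi F_i=\varepsilon\int_0^{\sigma_*}k(\sigma)\,\partial_\xi\Delta(V(\sigma\omega)z)\,d\sigma,\qquad k(\sigma)=2\int_\sigma^{\sigma_*}\frac{s-\sigma}{\sqrt{\hat W(s)}}\,ds.\tag{10}$$
Here $\omega$ is the critical direction, which need not be varied. For $F_3$ the two opposite rays are added.

Take $\varepsilon\to0$, $\alpha=1$ and $\zeta_*=\rho\in(0,1)$. After normalization, (10) defines three probability measures $\ell_1,\ell_2,\ell_3$ on segments through the point $\rho$ of the $\zeta$-plane. They are symmetric under $\zeta\to\bar\zeta$, and their moments are analytic in $\rho$. Write $\ell f=(\ell_1f,\ell_2f,\ell_3f)$. Note that $\ell_1(\operatorname{Re}\zeta)>0$.

**Lemma 3.** *For $\rho$ outside a discrete subset of $(0,1)$, the following holds modulo the vector $\ell(\operatorname{Re}\zeta)$. The vectors $\ell(1)$ and $\ell(|\zeta|^2\operatorname{Re}\zeta)$ are nonzero. For $2\le j\le N$, the vectors $\ell(\operatorname{Re}\zeta^j)$ and $\ell(|\zeta|^2\operatorname{Re}\zeta^j)$ are independent.*

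*Proof.* By analyticity it suffices to treat $\rho\to1$, that is, $\lambda\to0$. By (10), the integral of $f$ along a ray is proportional to $\int_0^{\sigma_*}\phi\,\hat W^{-1/2}d\sigma$, where $\phi''=2f$ and $\phi(0)=\phi'(0)=0$.

On the outward ray $\hat W\approx\lambda^2\sigma^2-\frac23\sigma^3$. So $\sigma=O(\lambda^2)$, with mean asymptotic to $\frac25\lambda^2$. On the tangential rays $\hat W=\lambda^2\sigma^2-\frac16\sigma^4$, and $\sigma^2$ has mean $\frac23\lambda^2$. With $\zeta=x+iy$ we obtain
$$\ell_1f\to f(1),\qquad 15\lambda^{-2}(\ell_3-\ell_1)f\to \Lambda f:=(5f_{yy}-6f_x)(1).$$
The functions $f_j=\operatorname{Re}(\zeta^j-\zeta)$ and $g_j=(|\zeta|^2-1)\operatorname{Re}\zeta^j$ vanish at $1$, and
$$\Lambda g_j=-2,\qquad \Lambda f_j=-K,\qquad K=(j-1)(5j+6).$$
This settles $j=0$ and $j=1$. For $j\ge2$ it remains to show that $\ell_2(Kg_j-2f_j)\ne0$ in the limit.

On the inward ray $x=1-\sigma$ and $\hat W=\sigma^3(4-\sigma)/6$. Beta integrals give
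$$\ell_2(\sigma^n)=\frac1{(n+1)(n+2)}\binom{2n+2}{n+1}.$$
Hence the moments $m_n=\ell_2(x^n)$ begin with
$$m_1=0,\quad m_2=\tfrac23,\quad m_3=-\tfrac12,\quad m_4=\tfrac75 .$$
By (10), the density $\varphi(x)$ of $\ell_2$ increases from $0$ to $1$ on $[-3,1]$. We must show that $m_{j+2}\neq\gamma m_j$, where $\gamma=1+2/K\in(1,\frac98]$.

For even $j$, the inequality $x^j(x^2-\gamma)\ge\gamma^{j/2-1}x^2(x^2-\gamma)$ gives
$$m_{j+2}-\gamma m_j\ge\gamma^{j/2-1}(m_4-\gamma m_2)>0 .$$

For odd $j$, put $q(x)=\varphi(-x)-\varphi(x)$. Then $-1\le q\le0$ on $(0,1)$ and $q\ge0$ on $(1,3)$. Therefore
$$\gamma m_j-m_{j+2}=\int_0^3x^j(x^2-\gamma)q\,dx\ge\gamma^{(j-1)/2}\int_1^3x(x^2-\gamma)q\,dx .$$
The last integrand has integral $\gamma m_1-m_3=\frac12$ over $(0,3)$. Its integral over $(0,1)$ is at most $\frac\gamma2-\frac14\le\frac5{16}$. So the right side is positive. ∎

### 4.3 Proof of the Proposition

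Fix $\rho\in(x_1,\frac12)$ as in Lemma 3. We have $J(V(\rho)z^0)=O(\varepsilon^3)$. Put $B=[D,S]=e_2e_1^*+e_Ne_{N-1}^*$. The admissible matrix $\exp\varepsilon^3(\eta B-\bar\eta B^*)$ changes $J$ by $-\varepsilon^3(\eta+O(\varepsilon))$, so a bounded $\eta$ makes $J$ vanish.

This gives a point $z^*=U(0)z^0\in\mathcal J$, where $U(0)$ is admissible with position $\rho$. Set $M=\langle X\rangle_{z^*}=2+(N-2)\varepsilon^2+O(\varepsilon^3)$. By continuity, every $M>2$ close to $2$ arises in this way. The point $z^*$ represents a point of $\mathcal G$.

By (10), the flow of $\varepsilon F_1$ on $\mathcal J$ is $\dot z=Y(z)z$, with
$$Y=\varepsilon(\beta S-\bar\beta S^*)-i\varepsilon^2\int k(\sigma)V(\sigma\omega)^*DV(\sigma\omega)\,d\sigma .\tag{11}$$
The condition $\dot J=0$ fixes $\beta$:
$$\beta\,\Delta(z)=-i\int k(\sigma)\,\partial_{\bar\zeta'}\Delta(V(\sigma\omega)V(\zeta')z)\big|_{\zeta'=0}\,d\sigma .$$
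The generator $Y$ is admissible. By (6), $\beta=i\Omega\zeta_*+O(\varepsilon)$, where $\Omega=\Omega(\rho,\alpha)>0$. So for $0\le t\le1$ the orbit of $z^*$ is $U(t)z^0$, where $U(t)$ is admissible with position $\rho e^{i\Omega t}+O(\varepsilon)$.

Write a solution of the linearized flow as $\xi(t)=U(t)\xi^0(t)$. Then
$$\dot\xi^0=U^{-1}(\partial_\xi Y)Uz^0 .$$
The coefficients of (11) depend smoothly on the function $\varepsilon^{-2}\Delta(V(\zeta)V(\zeta')z)$, and depend on $z$ in no other way. By Lemma 2, $U^{-1}(\partial_\xi Y)U$ is therefore $\|P_{\xi^0}\|$ times an admissible generator.

For an admissible generator $Y'$ with velocity $\beta'$, differentiating $\varepsilon^{-2}\Delta(Uz^0)=1-|\zeta|^2+O(\varepsilon)$ gives $P_{Y'z^0}=-2\operatorname{Re}(\bar\beta'\zeta)+O(\varepsilon)$. If $P_{\xi^0(0)}$ is bounded, Gronwall's inequality now yields
$$P_{\xi^0(t)}=P_{\xi^0(0)}+\operatorname{Re}(\beta_t\zeta)+O(\varepsilon),\qquad \beta_t=O(1),\quad\beta_0=0.\tag{12}$$

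Consider the common kernel in $T_{z^*}\mathcal J$ of the differentials of all the $F_i$ and their repeated brackets with $F_1$. It contains the direction of the rotation $R_\theta$. If it contains nothing more, the corresponding Hamiltonian fields span $T\mathcal Y$, as required.

Suppose instead that it contains a plane, for a sequence $\varepsilon\to0$. For $\xi$ in this plane, analyticity in $t$ gives $\partial_{\xi(t)}F_i=0$. Along a subsequence, the images of these planes in $\mathcal L$ converge to a plane. By (10) and (12), each $P$ in the limiting plane satisfies
$$\ell\big[P(e^{i\Omega t}\zeta)\big]\in\mathbb R\,\ell(\operatorname{Re}\zeta)\quad(0\le t\le1),\qquad \ell P=0 .$$
Here we used $\ell(\operatorname{Im}\zeta)=0$ and $\beta_0=0$.

The left side is a trigonometric polynomial in $\Omega t$, so its harmonics can be treated separately. By the symmetry of the measures,
$$w_j\,\ell(\operatorname{Re}\zeta^j)+w'_j\,\ell(|\zeta|^2\operatorname{Re}\zeta^j)\in\mathbb C\,\ell(\operatorname{Re}\zeta)$$
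for each $j$, with $w'_0=0$. Lemma 3 leaves only $P=\operatorname{Re}(w_1\zeta)$. Then $\ell P=0$ forces $\operatorname{Re}w_1=0$. These polynomials form a line, which is a contradiction. ∎

## 5. The dynamics of the cascade at small detuning

Now $M$ and $\varepsilon$ are fixed, and $\delta\to+0$. Estimates are uniform over compact subsets of $\mathcal G$, and $C$ denotes constants independent of $\delta$.

### 5.1 One loop

Near the loops write $\psi=e^{-isT}e^{\varrho(S-S^*)}z$ with $z\in\mathcal J$. The real number $\varrho=O(\delta r)$ is determined by the constraint $\operatorname{Re}J(\psi)=\delta r/2$. System (3) becomes
$$\dot s=r+O(\delta),\quad \dot r=\tfrac12W_z'(s)+O(\delta),\quad \dot z=\tfrac\delta2\operatorname{sgrad}\big(\langle X\rangle-W(s)\big)+O(\delta^2).\tag{13}$$
The set $s=r=0$ is invariant and carries the flow $R_{-\delta t/2}$. It is normally hyperbolic because $\Delta>0$.

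We use the Fenichel normal form [15]. Near this set there are coordinates $(u,v,z)$, of any prescribed finite smoothness in the variables and in $\delta$, in which
$$\dot u=\lambda_+u,\qquad\dot v=-\lambda_-v,\qquad\dot z=-\tfrac{i\delta}2Xz+\delta\,uv\,Z .\tag{14}$$
Here $\lambda_\pm\ge1/C$ and $Z$ are smooth functions. The new $z$ differs from the old one by $O(\delta)$, and on the stable and unstable manifolds it is the base point of the fibre.

The quantity $E=M-\langle X\rangle_z$ vanishes on $u=0$ and on $v=0$. At $\delta=0$ it equals $r^2-W_z(s)$. After multiplying the coordinates $u,v$ by nonvanishing functions, we may assume that $E=uv$ and that $u,v\approx r\pm\sqrt\Delta\,s$.

Fix a small $u_0>0$. On our level of $M$, each of the sections $u=\pm u_0$ and $v=\pm u_0$ is parametrized by $z$. The right loop carries $u=u_0$ to $v=-u_0$. The left loop carries $u=-u_0$ to $v=u_0$. Both maps are smooth in $(z,\delta)$ and equal the identity at $\delta=0$.

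Let $f$ be an $R$-invariant function. By (13),
$$\dot f=-\tfrac\delta2\{f,W(s)\}+O\big(\delta^2(|s|+|r|)\big).$$
Integrate this along the unstable and stable manifolds, and use $\int\partial_\xi W(s(t))\,dt=2\partial_\xi\mathcal A$. For the right loop we get
$$f\mapsto f-\delta\{f,\mathcal A\}+\dots,\qquad E\mapsto E+\delta\,\partial_\theta\mathcal A(R_\theta z)\big|_{\theta=0}+\dots\tag{15}$$
The omitted terms are smooth multiples of $\delta^2$ and $\delta E$. For the left loop, replace $\mathcal A$ by $\mathcal A\circ R_\pi$.

### 5.2 Passage near the saddle

An orbit entering through $|v|=u_0$ at a point $z$, with $E\ne0$ small, leaves through $|u|=u_0$. Its passage time $\tau$ is comparable to $\ln(1/|E|)$. Write its exit point as $R_{-\delta\tau/2}\hat z$.

**Lemma 4.** *Suppose $\delta\tau\le20\pi$. For a tangent vector $\xi$ to the entry section, put $q_0=\partial_\xi E/E$. Then*
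$$|\hat z-z|\le C\delta|E|\tau,\qquad|\partial_\xi\hat z-\xi|\le C\delta|E|\tau\,(|q_0|+\tau|\xi|),$$
$$|q_0|/C-C\tau|\xi|\le|\partial_\xi\tau|\le C(|q_0|+\tau|\xi|).$$

*Proof.* Put $\hat z(t)=R_{\delta t/2}z(t)$. By (14), $\dot E=O(\delta E)$, so $E$ changes by a bounded factor. Also $\dot{\hat z}=O(\delta E)$, which gives the first estimate.

At fixed time put $q_1=\partial_\xi u/u$, $q_2=\partial_\xi v/v$ and $q_3=\partial_\xi\hat z(t)$. Their initial values are $q_0$, $0$ and $\xi$. They satisfy
$$|\dot q_1|+|\dot q_2|\le C(|uq_1|+|vq_2|+|q_3|),\qquad|\dot q_3|\le C\delta|E|(|q_1|+|q_2|+|q_3|).$$
The quantities $\int(|u|+|v|)\,dt\le Cu_0$ and $|E|\tau^2$ are small. Integrating and taking suprema gives
$$|q_1-q_0|+|q_2|\le\tfrac12|q_0|+C\tau|\xi|,\qquad|q_3-\xi|\le C\delta|E|\tau(|q_0|+\tau|\xi|).$$
Finally, $\partial_\xi\tau=-q_1(\tau)/\lambda_+$, and the change of exit time contributes $O(\delta E)\,\partial_\xi\tau$ to $\partial_\xi\hat z$. ∎

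### 5.3 A burst followed by a pause

By a *circle at* $y\in\mathcal G$ we mean an arc $\theta\mapsto R_\theta\tilde z(\theta)$ in the section $u=u_0$ with two properties. The parameter $\theta$ runs over an interval of length $3\pi$. The function $\tilde z$ is within $\delta^2$, in $C^1$, of a constant $z\in\mathcal N$ representing $y$.

**Lemma 5.** *Take a circle at $y$, an index $i\in\{1,2,3\}$, and one of the windows $[2\pi,8\pi]/\delta$ and $[10\pi,16\pi]/\delta$. The circle has a closed subarc whose orbits make a burst of duration $O(\ln(1/\delta))$ and then a pause with length in that window. After this they form a circle at a point*
$$y'=y-\delta\operatorname{sgrad}F_i(y)+o(\delta).$$

*Proof.* For $i=1,2$, follow the right loop with $\theta$ near the critical point defining $F_i$. By (15), on return
$$E=\delta\,\partial_\theta\mathcal A(R_\theta z)+O(\delta^2)\quad\text{in }C^1 .$$

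For $i=3$, take $\theta$ near that one of the two opposite critical directions at which $\partial_\theta\mathcal A>0$. After the right loop, $\delta/C\le E\le C\delta$ and $|\partial_\theta E|\le C\delta$. Since $E>0$ and $v<0$, the orbits leave along the left loop.

By Lemma 4, this intermediate passage has $\tau=O(\ln(1/\delta))$ and $\hat z-z=O(\delta^2\ln^2\delta)$, both in $C^1$. Its rotation is thus $o(1)$ in $C^1$. After the left loop,
$$E=\delta\,\partial_\theta\big[\mathcal A(R_\theta z)+\mathcal A(R_{\theta+\pi}z)\big]+o(\delta)\quad\text{in }C^1 .$$

In all three cases the critical point is nondegenerate. So $E$ has a simple zero at a point $z'\in\mathcal N$, and $\delta/C\le|\partial_\theta E|\le C\delta$ on a fixed interval around it. By (15), the class $y'$ of $z'$ is as stated.

On one side of this zero the orbits leave through $u=u_0$. On that side the passage time runs from $O(\ln(1/\delta))$ to infinity. Where $2\pi\le\delta\tau\le16\pi$, we have $|E|\le e^{-1/(C\delta)}$, and Lemma 4 gives
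$$|\partial_\theta\tau|\ge\frac{\delta}{C|E|},\qquad|\partial_\theta\hat z|\le C .$$
Thus $\tau$ can serve as the parameter, and $\hat z$ is exponentially close to $z'$ in $C^1$. As $\tau$ crosses either window, the angle $-\delta\tau/2$ covers an interval of length $3\pi$. The exit points therefore form a circle at $y'$. ∎

### 5.4 Steering of the drift and proof of (b)

Put $Z_i=-\operatorname{sgrad}F_i$ and $\bar Z=-\operatorname{sgrad}\bar F$. The open superlevel set of Lemma 1 is invariant under $\bar Z$ and has finite volume. So recurrent points of $\bar Z$ are dense in it. By the Proposition, it contains a connected open set $\mathcal O$ on which the $Z_i$ and their brackets span the tangent space.

We use two classical facts, valid under this spanning condition [11]. By Krener's theorem, the set reachable from a point by forward flows has interior points arbitrarily near that point. By the Chow–Rashevskii theorem, forward and backward flows connect any two points of a connected open set.

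For $y\in\mathcal O$, let $\mathcal R$ be the closure of the set reachable from $y$ by forward flows of the $Z_i$ within $\mathcal G$. We claim that $\mathcal R\supset\mathcal O$.

By Trotter's product formula, $\mathcal R$ is forward invariant under $\bar Z$. By Krener's theorem, each point of $\mathcal R\cap\mathcal O$ is a limit of recurrent points lying in $\mathcal R$. The backward orbit of a recurrent point lies in the closure of its forward orbit. Hence $\mathcal R\cap\mathcal O$ is locally invariant under $-\bar Z$.

Each $-Z_i$ is a positive combination of $-\bar Z$ and the other two fields. So $\mathcal R\cap\mathcal O$ is locally invariant under all $\pm Z_i$, and the Chow–Rashevskii theorem proves the claim.

Fix a closed ball $\mathcal K\subset\mathcal O$. Every point of $\mathcal K$ is carried into its interior by a nonempty finite sequence of forward flows. By compactness, finitely many such sequences suffice.

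Replace a flow of $Z_i$ over time $t$ by $\lceil t/\delta\rceil$ steps of Lemma 5 with index $i$. This is Euler's method with local error $o(\delta)$. For small $\delta$, each of the finitely many sequences therefore still ends in $\mathcal K$, whichever windows are chosen.

Starting from a circle at a point of $\mathcal K$, we can now continue forever, with a free choice of window at every step. The nested closed subarcs have a common point. This realizes every binary sequence.

It remains to count solutions. There is $b_0>0$, independent of $\delta$, such that $|b|=|r|$ exceeds $2b_0$ at some moment of each burst. During a pause $|b|<b_0$, except for bounded times at its ends.

Suppose that for two of our solutions the values of $|b|$ differ by less than $b_0$ throughout a time interval starting at $0$. By induction, their successive bursts in that interval occur at the same times, up to $O(\ln(1/\delta))$. The two windows are $2\pi/\delta$ apart, so the solutions have the same symbols there.

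Each step lasts at most $17\pi/\delta$. We thus have $2^n$ solutions that are $b_0$-separated within time $17\pi n/\delta$, and
$$h\ge\frac{\delta\ln2}{17\pi}>\frac{\delta}{80}.$$
This proves (b). ∎

## CONCLUSION

On the level $H=0$, the finite cascade has zero topological entropy at exact synchronism for any number of waves. It also has zero entropy for any detuning when there are at most three HF waves. With four or more HF waves, an arbitrarily small detuning produces chaos. This proves the existence of the transition indicated numerically in [3], identifies the smallest cascade in which it occurs, and gives an explicit lower bound for the entropy.

The chaotic solutions constructed here lie near the state in which the second-lowest HF wave carries almost all the quanta. We have not shown that they fill a set of positive volume, or that the particular runs of [3], with the pump near the middle of the cascade, are chaotic. The levels $H\ne0$ with $N\ge4$ are not treated.

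## References

1. B.I. Cohen, A.N. Kaufman, K.M. Watson, Phys. Rev. Lett. 29 (1972) 581.
2. S.J. Karttunen, R.R.E. Salomaa, Phys. Rev. Lett. 56 (1986) 604.
3. V.A. Buts, I.K. Kovalchuk, D.V. Tarasov, A.P. Tolstoluzhsky, arXiv:1210.6788.
4. V.A. Buts, O.V. Manuilenko, A.P. Tolstoluzhskii, Proc. EPAC 1994, p. 796.
5. R.J. Valencia-Tortora et al., arXiv:2210.14224.
6. R.L. Devaney, J. Differential Equations 21 (1976) 431.
7. A. Delshams, R. de la Llave, T.M. Seara, Adv. Math. 217 (2008) 1096.
8. R. Camassa, G. Kovačič, S.-K. Tin, Arch. Rational Mech. Anal. 143 (1998) 105.
9. N. Brännström, V. Gelfreich, arXiv:0710.1576.
10. J. Paradela, arXiv:2605.15922.
11. V. Jurdjevic, *Geometric Control Theory*, Cambridge University Press, 1997.
12. D. Ruelle, Bol. Soc. Brasil. Mat. 9 (1978) 83.
13. H. Totoki, Mem. Fac. Sci. Kyushu Univ. Ser. A 20 (1966) 27.
14. R. Bowen, Trans. Amer. Math. Soc. 153 (1971) 401.
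15. C.K.R.T. Jones, Geometric singular perturbation theory, in Lecture Notes in Math. 1609, Springer, 1995.
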